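# The high temperature phase of D3 brane holography has no hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that planar AdS-Schwarzschild is the only non-extremal black brane of type IIB supergravity with source-free $AdS_5\times X_5$ asymptotics that is static, homogeneous, isotropic and invariant under spacetime inversion. Here $X_5$ is $S^5$ or any other Sasaki-Einstein manifold. No truncation is made. The axio-dilaton and three-form flux are arbitrary, no symmetry of the six transverse dimensions is assumed, and the horizon may have any topology and any number of components. This extends the absence of dilaton flow black holes to the full ten dimensional theory, and excludes thermal conformal order in this class of states. The asymptotically flat black three-brane is unique in the same sense.

## 1. Introduction

Dilaton flows are deformations of $AdS_5\times S^5$ in which $\mathrm{Tr}F^2$ has a vev and the geometry ends on a singularity [1]. Evans and Threlfall [2] asked what replaces them at high temperature. They solved five dimensional gravity coupled to the dilaton and found that a regular horizon forces the dilaton to be constant (see also [3]). They therefore took AdS-Schwarzschild to be the high temperature phase and estimated a transition temperature.

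That argument keeps one scalar. It sets to zero the other scalars of gauged supergravity and the whole Kaluza-Klein tower. Many of these fields have negative mass squared or potentials unbounded below, so the usual no hair arguments do not apply to them.

The missing question has since been studied under the name of conformal order: can a conformal theory have a second thermal phase, with vevs but no sources [4]? In Einstein-scalar models with suitable potentials it can [5]. With a Gauss-Bonnet coupling the ordered phase can even dominate [6]. For potentials derived from string theory, Buchel followed such branches numerically in several truncations and found that they disappear before the true potential is reached [7,8]. This is evidence against conformal order, but it covers a few scalars and one way of constructing solutions.

The closest uniqueness theorem we know is that of Gibbons, Ida and Shiromizu [9]. It covers asymptotically flat black branes whose reduction contains one gauge field and one scalar. It does not include AdS asymptotics or the three-form flux, which sources the five-form.

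Here we prove uniqueness in ten dimensions with all these fields present (Theorem 1 below). The strategy is the doubling argument of Bunting and Masood-ul-Alam [10], with a product of conformal factors as in Mars and Simon [11] and in [9]. We use the variables of Giddings, Kachru and Polchinski [12].

The main new step has two parts. A horizon forces the potential felt by a probe D3 brane to be negative everywhere. Given this sign, both duality components of the three-form flux contribute positively to the scalar curvature of a certain metric of zero mass. A version of Witten's spinor argument [13] then removes all hair.

We first recall the $SO(6)$ invariant solutions, which suggest the right variables. We then prove the theorem, extend it to asymptotically flat branes, and return to the thermodynamics of [2]. We use Einstein frame and set the AdS radius to one.

## 2. A Warm Up - The SO(6) Invariant Flows

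Throughout we write the metric and five-form as

$$
ds^2=V^{1/2}\left(-e^{3B/2}dt^2+e^{-B/2}d\vec x^{\,2}\right)+V^{-1/2}\gamma,\qquad
F_5=(1+*)\,d\alpha\wedge dt\wedge d^3x. \tag{1}
$$

Here $\gamma$ is a metric and $V,B,\alpha$ are functions on a transverse six-manifold $M$. The solutions of [2] lift to

$$
V=\rho^4-\frac{\rho_0^8}{\rho^4},\qquad \alpha=\rho^4+\frac{\rho_0^8}{\rho^4},\qquad
\gamma=\Big(1-\frac{\rho_0^8}{\rho^8}\Big)^{1/2}\left(d\rho^2+\rho^2d\Omega_5^2\right),
$$

$$
B=\kappa\ell,\qquad \phi=\phi_0+\mu\ell,\qquad \ell=\ln\frac{\rho^4-\rho_0^4}{\rho^4+\rho_0^4},\qquad \kappa^2+\tfrac23\mu^2=1. \tag{2}
$$

The dilaton flow is $\kappa=0$, with $\rho_0$ equal to the scale $u_0$ of [2]. The $\vec x$ directions keep a finite size at $\rho_0$ only if $\kappa=1$. This case is AdS-Schwarzschild, with

$$
u^2=\rho^2+\rho_0^4/\rho^2,\qquad u_h^4=4\rho_0^4,\qquad e^{2B}=1-u_h^4/u^4. \tag{3}
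$$

Two features of the black hole will guide us. The probe D3 potential $V-\alpha$ is negative, and the metric $\cosh(B/2)\,\gamma$ is flat.

## 3. Flux Geometries

### A. Ten-dimensional equations of motion

We now let the fields in (1) be arbitrary on $M$. We add an axio-dilaton $\tau=\tau_1+i\tau_2$ and a three-form $G=F_3-\tau H_3$ on $M$. Apart from taking $\alpha$ single valued, this is the general configuration invariant under translations of $(t,\vec x)$, rotations of $\vec x$, and the inversion $(t,\vec x)\to-(t,\vec x)$. The inversion forbids R-charge and baryon densities.

We need only the Bianchi identity $dF_5=H_3\wedge F_3$ and the Einstein equation

$$
R_{MN}=\frac{\partial_{(M}\tau\,\partial_{N)}\bar\tau}{2\tau_2^2}+\frac{F_{MPQRS}F_N{}^{PQRS}}{96}
+\frac{G_{(M}{}^{PQ}\bar G_{N)PQ}-\frac1{12}g_{MN}G_{PQR}\bar G^{PQR}}{4\tau_2}.
$$

Derivatives and norms refer to $\gamma$ unless stated otherwise, and $|G|^2=\frac16G_{ijk}\bar G^{ijk}$. The Ricci tensor of (1) is

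$$
R^t{}_t=-\tfrac14V^{1/2}\nabla^2(\ln V+3B),\qquad R^x{}_x=-\tfrac14V^{1/2}\nabla^2(\ln V-B),
$$

$$
R^{(10)}_{ij}=R_{ij}+\tfrac14\gamma_{ij}\nabla^2\ln V-\frac{\partial_iV\partial_jV}{2V^2}-\tfrac34\partial_iB\,\partial_jB .
$$

Split $G=G_++G_-$ into imaginary self-dual and anti-self-dual parts. The $tt$ and $xx$ equations and the Bianchi identity give

$$
\nabla^2B=0,\qquad
\nabla^2\ln V=\frac{|\nabla\alpha|^2}{V^2}+\frac{V|G|^2}{2\tau_2},\qquad
\nabla\cdot\frac{\nabla\alpha}{V^2}=\frac{|G_+|^2-|G_-|^2}{2\tau_2}. \tag{4}
$$

Define

$$
p_\pm=\alpha\pm V,\qquad S_\pm=\frac{V^2|G_\pm|^2}{\tau_2},\qquad S_0=\frac{|\nabla\tau|^2}{2\tau_2^2}.
$$

The last two equations in (4) become

$$
\nabla^2p_\pm=\pm\left(\frac{|\nabla p_\pm|^2}{V}+S_\pm\right). \tag{5}
$$

The transverse Einstein equation is

$$
R_{ij}=\tfrac34\partial_iB\,\partial_jB-\frac{\partial_{(i}p_+\partial_{j)}p_-}{2V^2}
+\frac{\partial_{(i}\tau\,\partial_{j)}\bar\tau}{2\tau_2^2}
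+\frac{V}{4\tau_2}\left(G_{(i}{}^{kl}\bar G_{j)kl}-\gamma_{ij}|G|^2\right). \tag{6}
$$

For $B=0$ these are the known warped flux equations [12,14], with $\Phi_\pm=\pm p_\pm$. The flux term in (6) is traceless, so

$$
R=\tfrac34|\nabla B|^2-\frac{\nabla p_+\cdot\nabla p_-}{2V^2}+S_0. \tag{7}
$$

### B. Boundary conditions

We take $M$ to be a connected spin manifold. It consists of a compact piece, with non-empty boundary $\partial M$, and one end $\{r>r_0\}\times X_5$. The fields are smooth in the interior. The Sasaki-Einstein metric $g_X$ has Ricci tensor $4g_X$.

Near the horizon it is better to use

$$
n=e^B,\qquad e^{4A}=V/n,\qquad h=n^{-1/2}\gamma,
$$

so that $ds^2=e^{2A}(-n^2dt^2+d\vec x^{\,2})+e^{-2A}h$. Let $\hat M$ be two copies of $M$ glued along $\partial M$, and let $\sigma$ be the reflection exchanging them.

**(H) Regular non-degenerate horizon.** The fields $h,A,\alpha$ extend smoothly to $\hat M$ and are even under $\sigma$. The function $n$ extends smoothly and is odd, with $dn\neq0$ on $\partial M$.

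This is the usual regularity of a bifurcate Killing horizon, with $\hat M$ the Einstein-Rosen bridge. Different components of $\partial M$ may have different temperatures.

At infinity, $O(r^{-s})$ will include the bounds $O(r^{-s-1})$ and $O(r^{-s-2})$ on first and second derivatives.

**(A) No sources.** The end carries a metric $\gamma_0=dr^2+r^2g_X+O(r^{-2})$ with a parallel spinor for the spin structure of $M$. For some $0<\epsilon\le1$,

$$
\gamma-\gamma_0,\ \ B,\ \ \tau-\tau_\infty=O(r^{-2-\epsilon}),\qquad G=O(r^{-5-\epsilon}),
$$

$$
V=r^4\big(1+O(r^{-\epsilon})\big),\qquad p_-=O(r^{-\epsilon}). \tag{8}
$$

The metric $\gamma_0$ is Ricci flat. It may be the cone itself or, for example, the resolved or deformed conifold. If $X_5$ is simply connected, the spin structure on the end is unique. The last condition in (8) says that the probe D3 potential tends to a constant, which we set to zero by shifting $\alpha$.

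For general $X_5$ we take (A) as the definition of source-free. For $S^5$ it holds for any solution with the usual expansion in normalisable modes, as we now check.

A mode of dimension $\Delta\ge2$ enters at relative order $r^{-\Delta}$, so nonlinear terms start at $r^{-4}$. The only modes with $\Delta<4$ allowed by our symmetries are scalars in the $\mathbf{20'}$, the $\mathbf{50}$ and the $\mathbf{10}+\overline{\mathbf{10}}$ [15]. The first two are multipoles of the multi-centre D3 solution, and in suitable coordinates they leave $\gamma$ flat and $p_-=0$. The last contributes only $G=O(r^{-6})$.

Hence $\gamma-\gamma_0$, $B$, $\tau-\tau_\infty$ and $p_-/V$ are $O(r^{-4})$ up to logarithms. Equation (5) then gives $\nabla^2p_-=O(r^{-4})$. No harmonic mode on $\mathbb R^6$ grows at a rate strictly between $r^0$ and $r^1$, so $p_-$ is a constant plus $O(r^{-1})$.

### C. A conformal identity

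**Lemma 1.** *Under (H) and (A), $p_+\ge p_->0$ on $M$ and $B<0$ in its interior. At large $r$, both $p_-$ and $-B$ are at least $c\,r^{-4}$ for some $c>0$.*

*Proof.* By (5), $p_-$ is superharmonic, and it vanishes at infinity. If it were non-positive anywhere, it would attain a minimum on $M$.

On $\partial M$ let $\nu$ be the inward $h$-normal. Since $\alpha$ is even and $V=ne^{4A}$,

$$
\partial_\nu p_-=-e^{4A}\partial_\nu n<0 .
$$

So the minimum is not on $\partial M$. An interior minimum would make $p_-$ constant, contradicting the same inequality. Thus $p_->0$, and $p_+=p_-+2V\ge p_-$.

The harmonic function $B$ tends to $0$ at infinity and to $-\infty$ at the horizon, so it is negative.

Finally, $\nabla^2(r^{-4}+r^{-5})=5r^{-7}+O(r^{-8})$ is positive at large $r$. By the maximum principle, a small multiple of $r^{-4}+r^{-5}$ lies below any positive superharmonic function there. ∎

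We can therefore define positive functions on the interior of $M$ by

$$
w_\pm=\sqrt{\frac{p_\pm}{2V}},\qquad v_\pm=\frac{1\pm n}{2\sqrt n},\qquad U_\pm=w_\pm^{2/5}\,v_\pm^{3/5}. \tag{9}
$$

Note that $v_+=\cosh(B/2)$, $v_-=-\sinh(B/2)$, and $w_+^2-w_-^2=v_+^2-v_-^2=1$. In six dimensions the metric $U\gamma$ has scalar curvature $U^{-2}\mathcal LU$, where $\mathcal L=-5\nabla^2+R$.

**Lemma 2.** *Equations (5), (7) and $\nabla^2B=0$ imply*

$$
\frac{\mathcal LU_\pm}{U_\pm}=S_0+\frac{p_-S_++p_+S_-}{2Vp_\pm}
+\frac{|\nabla(p_+p_-)|^2}{8V^2p_\pm^2}+\frac65\Big|\nabla\ln\frac{w_\pm}{v_\pm}\Big|^2. \tag{10}
$$

*Proof.* Put $s=p_-/p_+$. Using $2V=p_+-p_-$ and (5),

$$
\nabla^2\ln p_+=\frac{(1-s^2)|\nabla p_+|^2}{4V^2}+\frac{S_+}{p_+},\qquad
\nabla^2\ln V=\frac{|\nabla p_++\nabla p_-|^2}{4V^2}+\frac{S_++S_-}{2V}.
$$

It follows that

$$
\nabla\ln w_+=\frac{\nabla p_--s\nabla p_+}{4V},
$$

$$
\nabla^2\ln w_+=-\frac{s^2|\nabla p_+|^2+2\nabla p_+\cdot\nabla p_-+|\nabla p_-|^2}{8V^2}-\frac{sS_++S_-}{4V}.
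$$

Adding $|\nabla\ln w_+|^2$ to the second line gives the upper sign of

$$
\frac{\nabla^2w_\pm}{w_\pm}=-\frac{\nabla p_+\cdot\nabla p_-}{4V^2}-\frac{|\nabla(p_+p_-)|^2}{16V^2p_\pm^2}-\frac{p_-S_++p_+S_-}{4Vp_\pm}. \tag{11}
$$

The lower sign follows because (5) is invariant under $p_+\leftrightarrow p_-$, $V\to-V$, $S_\pm\to-S_\mp$.

Since $B$ is harmonic, $\nabla^2v_\pm=\frac14|\nabla B|^2v_\pm$. The product rule gives

$$
-5\frac{\nabla^2U_\pm}{U_\pm}=-2\frac{\nabla^2w_\pm}{w_\pm}-3\frac{\nabla^2v_\pm}{v_\pm}+\frac65\Big|\nabla\ln\frac{w_\pm}{v_\pm}\Big|^2 .
$$

Now add (7). The terms in $|\nabla B|^2$ and $\nabla p_+\cdot\nabla p_-$ cancel, leaving (10). ∎

By Lemma 1, every term on the right of (10) is non-negative.

### D. Black hole geometry

**Theorem 1.** *A solution of the form (1) satisfying (H) and (A) has $G=0$, constant $\tau$ and a connected horizon. For some $u_h>0$ it is*

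$$
ds^2=u^2\left(-n^2dt^2+d\vec x^{\,2}\right)+\frac{du^2}{u^2n^2}+g_X,\qquad
n^2=1-\frac{u_h^4}{u^4},\qquad \alpha=u^4-\frac{u_h^4}{2}. \tag{12}
$$

*Proof.*

**Step 1: gluing.** In the variables regular at the horizon, $U_\pm\gamma=\Omega_\pm h$, where

$$
\Omega_\pm=\Big(\frac{\alpha e^{-4A}\pm n}{2}\Big)^{1/5}\Big(\frac{1\pm n}{2}\Big)^{3/5}.
$$

By (H) and Lemma 1, $\Omega_+$ extends to a smooth positive function $\Omega$ on $\hat M$, equal to $\Omega_-$ on the mirror copy. So $g=\Omega h$ is a smooth metric on the connected spin manifold $\hat M$. By (10) and continuity, $R(g)\ge0$ everywhere.

We do not assume that $g$ is regular at the far end of the mirror copy. To control that end we also use

$$
g'=(\Omega+\Omega\circ\sigma)\,h .
$$

The conformal Laplacian is linear, so $R(g')\ge0$ too. On both ends $g'=(U_++U_-)\gamma$, which approaches the cone metric. Write $g'=\theta g$. Then $\theta\to1$ on the physical end. Lemma 1 gives $U_-\ge c\,r^{-4}$, so on the mirror end

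$$
\theta\le Cr^4. \tag{13}
$$

**Step 2: the mass of $g$ vanishes.** Inserting (8) in (6) gives $R_{ij}(\gamma)=O(r^{-6-\epsilon})$. Also $U_+=1+O(r^{-4-\epsilon})$. Hence on the physical end

$$
b\equiv g-\gamma_0=O(r^{-2-\epsilon}),\qquad |\mathrm{Ric}(g)|\le Cr^{-6-\epsilon}.
$$

Using $\gamma_0$ and the outward normal $\nu$, define

$$
m(r)=\oint_r\left(\nabla^jb_{ij}-\nabla_ib^j{}_j\right)\nu^i .
$$

We show that $m(r)\to0$ by Herzlich's method [16]. On the annulus $r_1<r<2r_1$ take the metric $\gamma_0+\chi b$, where $\chi$ rises smoothly from $0$ near the inner boundary to $1$ near the outer one. Its Einstein tensor $E$ has size $r^{-4-\epsilon}$, and $E^i{}_i=-2R$. The vector $\xi=r\partial_r$ obeys $\nabla_{(i}\xi_{j)}=(\gamma_0+\chi b)_{ij}+O(r^{-2})$. The Bianchi identity therefore gives

$$
\oint_{2r_1}E(\xi,\nu)=\int E^{ij}\nabla_i\xi_j=-2\int R+O(r_1^{-\epsilon})=-2m(2r_1)+O(r_1^{-\epsilon}).
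$$

In the last step we used that the linearised scalar curvature about a Ricci flat metric is the divergence of the integrand of $m$. The quadratic terms have size $r^{-6-2\epsilon}$.

On the outer boundary $E$ is the Einstein tensor of $g$, so the left side is $O(r_1^{-\epsilon})$. Hence $m(r)\to0$.

**Step 3: the Dirac operator $D$ of $g$ has no $L^2$ zero mode.** Suppose $D\zeta=0$ with $\zeta\in L^2(g)$. By conformal covariance, $\zeta'=\theta^{-5/4}\zeta$ is a zero mode for $g'$, and

$$
|\zeta'|^2dv_{g'}=\theta^{1/2}|\zeta|^2dv_g .
$$

Let $\chi$ now be a cutoff falling from $1$ to $0$ between $r_1$ and $2r_1$ on both ends. The Lichnerowicz formula, $R(g')\ge0$ and (13) give

$$
\int|\nabla'(\chi\zeta')|^2dv_{g'}\le\int|d\chi|_{g'}^2|\zeta'|^2dv_{g'}\le C\int_{r_1<r<2r_1}|\zeta|^2dv_g .
$$

The right side tends to zero as $r_1\to\infty$, so $\zeta'$ is parallel. It has constant length and is square integrable on the physical end, so it vanishes.

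Consequently the spinors $D\varphi$, with $\varphi$ smooth and compactly supported, are dense in $L^2(g)$.

**Step 4: $g$ has a parallel spinor.** In this step derivatives of spinors and integrals refer to $g$. Take the unit parallel spinor of $\gamma_0$ and transfer it to $g$ using the symmetric map between orthonormal frames. Cut it off so that it is supported on the physical end, and call the result $\psi_0$. At large $r$,

$$
\nabla_j\psi_0=-\tfrac14\nabla_kb_{lj}\,\Gamma^{kl}\psi_0+O(r^{-5-2\epsilon}),
$$

so $\nabla\psi_0\in L^2$. For $\psi=\psi_0+\varphi$ with $\varphi$ compactly supported, Witten's identity [13] reads

$$
\int\Big(|\nabla\psi|^2+\tfrac14R|\psi|^2-|D\psi|^2\Big)
=-\lim_{r\to\infty}\mathrm{Re}\oint\nu_i\,\psi_0^\dagger\Gamma^{ij}\nabla_j\psi_0=\tfrac14\lim_{r\to\infty} m(r)=0. \tag{14}
$$

The boundary term is evaluated as in flat space (compare [17]). In $\Gamma^{ij}\Gamma^{kl}$, the four-form part drops out because $b$ is symmetric. The two-form part is anti-Hermitian, and the scalar part gives $m$.

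By Step 3 we may choose $\varphi_a$ with $D(\psi_0+\varphi_a)\to0$ in $L^2$. Then (14) gives $\nabla(\psi_0+\varphi_a)\to0$ in $L^2$.

For spinors vanishing at large $r$, Hardy's inequality on the physical end states that $\int|\varphi|^2/r^2\le C\int|\nabla\varphi|^2$. So $\varphi_a/r$ converges in $L^2$ on that end. The Poincaré inequality then gives convergence of $\varphi_a$ on every compact subset of $\hat M$.

The limit of $\psi_0+\varphi_a$ is parallel. It is non-zero because $\psi_0/r\notin L^2$. A metric with a non-zero parallel spinor is Ricci flat, so $\mathrm{Ric}(g)=0$ on all of $\hat M$.

**Step 5: reconstruction.** Every term on the right of (10) must now vanish. Since $p_\pm>0$, we obtain $G=0$ and constant $\tau$. The product $p_+p_-$ is also constant, and so is $w_+/v_+$, which equals one at infinity. Hence $w_\pm=v_\pm=U_\pm$.

Define $f$ on $M$ by $f^2=v_+/v_-=(1+n)/(1-n)$. Both $g=v_+\gamma$ and its mirror $v_-\gamma=f^{-2}g$ are Ricci flat. With derivatives taken in $g$, the conformal transformation of the Ricci tensor then gives

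$$
4f\,\nabla_i\nabla_jf+\left(f\nabla^2f-5|\nabla f|^2\right)g_{ij}=0 .
$$

Thus $\nabla_i\nabla_jf=\lambda g_{ij}$ and $|\nabla f|^2=2\lambda f$. Differentiating the second equation shows that $\lambda$ is constant. It is positive because $f$ is not constant.

Put $\rho_0^2=2/\lambda$ and $\rho=\rho_0\sqrt f$. Then

$$
|\nabla\rho|=1,\qquad \nabla_i\nabla_j\rho^2=2g_{ij}.
$$

The function $\rho$ is proper and equals $\rho_0$ exactly on $\partial M$. Its gradient flow therefore gives

$$
M=[\rho_0,\infty)\times Y,\qquad g=d\rho^2+\rho^2g_Y,
$$

with $Y$ connected. By (A), the cone at infinity is also the cone over $X_5$. So $Y$ is isometric to $X_5$, and $\rho/r\to1$.

Finally, $p_+/p_-=f^4$ and $p_+p_-$ is constant, so

$$
p_\pm=c_0(\rho/\rho_0)^{\pm4},\qquad n=\frac{\rho^4-\rho_0^4}{\rho^4+\rho_0^4},\qquad \gamma=g/v_+ . \tag{15}
$$

The normalisation $V/r^4\to1$ fixes $c_0=2\rho_0^4$. This is (2) with $\kappa=1$ and $S^5$ replaced by $X_5$. The change of variable (3) turns it into (12). ∎

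## 4. The Role Of The Ultraviolet

It was suggested in [2] that an irrelevant $SO(6)$ invariant operator might induce the vev for $\mathrm{Tr}F^2$. The operator proposed there is dual to a string mode and lies outside our analysis. Supergravity does contain an $SO(6)$ invariant irrelevant deformation, of dimension eight, which restores the flat region around the D3 branes [18]. We can show that it induces no hair at finite temperature.

**Theorem 2.** *Keep (H) and (A), but replace the conditions on $V$, $p_-$ and $G$ by*

$$
V-1,\ \ \alpha-1=O(r^{-2-\epsilon}),\qquad G=O(r^{-3-\epsilon}).
$$

*Then $G=0$, $\tau$ is constant, and the solution is the black three-brane of Horowitz and Strominger [19] with horizon $X_5$. That is, for some $u_h>0$ and $Q\ge0$,*

$$
h=\frac{du^2}{n^2}+u^2g_X,\qquad n^2=1-\frac{u_h^4}{u^4},\qquad e^{-4A}=1+\frac{Q}{u^4}.
$$

*Proof.* The proof of Lemma 1 applies unchanged. It also applies to $2-p_+$, which is superharmonic, vanishes at infinity, and decreases away from the horizon. So $0<p_-\le p_+<2$, and $2-p_+\ge c\,r^{-4}$ at large $r$. Define

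$$
\tilde p_\pm=\frac{p_\pm}{2-p_\pm},\qquad
\tilde V=\frac{\tilde p_+-\tilde p_-}{2}=\frac{2V}{(2-p_+)(2-p_-)},\qquad
\tilde S_\pm=\frac{2S_\pm}{(2-p_\pm)^2}.
$$

Substitution shows that these obey (5) and (7). Lemma 2 therefore holds with

$$
\tilde w_\pm^2=\frac{p_\pm(2-p_\mp)}{4V}.
$$

The functions $n\tilde w_\pm^2$ are smooth and positive at the horizon, and are exchanged by $\sigma$. At infinity $\tilde w_-^2=O(r^{-4-2\epsilon})$ and $\tilde w_-^2\ge c\,r^{-8}$. Equation (6) gives $R_{ij}=O(r^{-6-2\epsilon})$.

These are all the properties used in Steps 1 to 5. So (15) holds for $\tilde p_\pm$, with $c_0>0$ now free. Then $V=(\tilde p_+-\tilde p_-)/[(1+\tilde p_+)(1+\tilde p_-)]$, and (3) gives the stated solution with $Q=(1-c_0)^2\rho_0^4/c_0$. ∎

For $X_5=S^5$ this extends the three-brane case of [9] to arbitrary transverse three-form flux and axio-dilaton.

## 5. Thermodynamic Computation

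By Theorem 1 there is exactly one black brane in our class at each temperature $T=u_h/\pi$. Its free energy density is

$$
F=-\frac{\pi^3T^4}{16G_5},
$$

which is $-\pi^2N^2T^4/8$ for $S^5$. There is no second black brane branch, stable or unstable.

The transition in [2] was instead a comparison with the singular dilaton flow, and its authors cautioned that an infrared surface term might be missing. Standard holographic renormalisation [20] shows what such a term would have to be. This argument is independent of our theorem; see [21] for a general treatment of dilaton gravity.

For the family (2), the bulk action density together with the Gibbons-Hawking term and counterterm at $\rho=\Lambda$ is

$$
\frac1{2\pi G_5}\int_{\rho_0}^\Lambda V\frac{d\rho}{\rho}-\frac{1}{8\pi G_5}\left(\rho\,\partial_\rho V-3V\right)\Big|_\Lambda\ \longrightarrow\ -\frac{\rho_0^4}{4\pi G_5}. \tag{16}
$$

This does not depend on $\kappa$. Equating its values for the black hole and the dilaton flow gives $u_h^4=4u_0^4$, which is the estimate $T_c=\sqrt2\,u_0/\pi$ of [2].

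The pressure, however, is read off from $g_{xx}=\rho^2(1+\kappa\rho_0^4/\rho^4+\dots)$, and is

$$
P=\frac{\kappa\rho_0^4}{4\pi G_5}.
$$

For a homogeneous stationary point of the full action, varying the spatial volume gives $F=-P$. Equation (16) obeys this only for the black hole.

So if some interior completes the dilaton flow to a true saddle with the same boundary data, it must contribute $+u_0^4/4\pi G_5$ and leave $F=0$. The black brane then has lower free energy at every $T>0$. A non-zero $T_c$ requires a genuine source, such as the stringy deformation contemplated in [2].

## 6. Aspects of the High Temperature Phase

Theorem 1 applies to consistent truncations through their ten dimensional lifts. A static, planar, source-free black brane of five dimensional $\mathcal N=8$ supergravity, built from the metric and any of the 42 scalars, lifts [22] to a solution of the form (1). Section 3B shows that the lift satisfies (A). It is therefore (12), and all the scalar vevs vanish. The result of [2] is the case in which only the dilaton is kept.

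The same reasoning covers the undeformed conifold models of [8], whose scalars have dimensions 3, 6 and 8. The dimension three mode is a traceless change of the angular metric and does not affect $p_-$ at linear order, so the check of (A) goes through as before. These models have no conformal order on any branch, whether or not it is connected to the branches followed in [8].

The theorem also excludes configurations that no such truncation describes. A stack of non-extremal D3 branes cannot split into several static horizons, even at unequal temperatures. Without a source, a black brane with $S^5$ horizon cannot sit at rest in the resolved conifold.

Gubser proposed that a naked singularity is acceptable if it is a limit of solutions with regular horizons [23]. Every regular black brane in our class has constant $\tau$. The dilaton flow therefore fails this test within the class, even when all Kaluza-Klein modes are allowed.

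The hypotheses cannot simply be dropped. Mass deformations give hairy black branes with sources. Spinning D3 branes break the inversion symmetry and can carry scalar vevs. Multi-centre extremal branes have degenerate horizons. We have not treated anisotropic or inhomogeneous states, explicit brane sources, or $\alpha'$ corrections.

## 7. Conclusion

The absence of dilaton hair found in [2] is a special case of a uniqueness theorem for type IIB supergravity. Among static, homogeneous, isotropic and inversion symmetric solutions with a non-degenerate horizon and no sources, only AdS-Schwarzschild $\times X_5$ exists. The reason is the identity (10), in which the dilaton gradient, the three-form flux and the remaining departures from the black brane all enter with the same sign. At the level of classical supergravity, the ${\cal N}=4$ theory and its Sasaki-Einstein relatives have a single deconfined phase with these symmetries.
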